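\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{The conjecture of Barnes and Swinnerton-Dyer\\ for almost all periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be a lattice in a real quadratic field. Barnes and Swinnerton-Dyer conjectured in 1952 that its inhomogeneous minimum is rational and isolated. We prove this for almost all periods: among the negative continued fraction periods of length $n$ with entries at most $A$, the exceptions make up a proportion $O(e^{-cn}+nA^{-c})$. For every lattice, including every ring of integers, we prove that the minimum is isolated if and only if the set on which it is taken is countable.
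\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $K$ be a real quadratic field and let $\Lambda\subseteq K$ be a lattice, that is, a free subgroup of rank two. Write $\N(a)=|a\overline a|$ for the absolute norm, extended to the plane $V=K\otimes_\Q\R$. On the torus $\T=V/\Lambda$ we have the upper-semicontinuous function
\[M(P)=\inf\{\N(w)\mid w\in V \text{ represents } P\}.\]
Its maximum $M_1=M_1(\Lambda)$ is the \emph{inhomogeneous minimum} of $\Lambda$, and the points where the maximum is taken are \emph{critical}. The minimum is \emph{isolated} if $M$ takes no value in $[M_1-\eta,M_1)$ for some $\eta>0$. For $\Lambda=\OO_K$, the number $M_1$ is the Euclidean minimum of $K$. For general $\Lambda$ it is, up to a rational factor, the inhomogeneous minimum of the corresponding integral binary quadratic form.

Barnes and Swinnerton-Dyer \cite{bsd1,bsd2} conjectured that $M_1$ is always isolated and is taken at an element of $K$, which makes it rational. We refer to this statement as \emph{the conjecture}. It has been checked for many individual fields and for a number of parametric families; see \cite{lemmermeyer}. Pinner \cite{pinner1,pinner2} proved isolation, for the asymptotic version of the problem, whenever the negative continued fraction has period one or two. Cerri \cite{cerri} and McGown \cite{mcgown} proved rationality in the presence of two independent units or $S$-units, by a rigidity argument that is not available here. Ramsey \cite{ramsey} used symbolic dynamics to show that every isolated value of $M$ lies in $K$ when $\Lambda=\OO_K$. Moreira \cite{moreira} proved the analogue of the conjecture for typical smooth functions on surface horseshoes. That theorem does not apply to the countable family of norm forms, where the function cannot be perturbed.

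To count lattices we use their periods. A \emph{period} of length $n$ is a word $(a_1,\dots,a_n)$ of integers $a_j\geq2$, not all equal to $2$. Repeating it indefinitely gives a quadratic irrational and a lattice,
\[\alpha=\cfrac{1}{a_1-\cfrac{1}{a_2-\cdots}}\ ,\qquad \Lambda=\Z+\Z\alpha .\]
Every lattice in a real quadratic field is a scalar multiple of one of these (\cite{zagier}, \S13), and the conjecture is insensitive to scaling. Our main result says that it holds for almost all long periods with large entries.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $A\geq C$ and $B$ be integers with $A^{1-c}\leq B\leq A/2$, and let $n\geq 1$. Among the periods of length $n$ with entries in $[B,A]$, the proportion for which the conjecture fails is at most $Ce^{-cn}$.
\end{theorem}

\begin{corollary}\label{allperiods}
Among all periods of length $n$ with entries at most $A$, the proportion for which the conjecture fails is $O(e^{-cn}+nA^{-c})$.
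\end{corollary}

The proof does not compute the minimum. It rests on the next theorem, which holds for every lattice, and in particular for every ring of integers. Following \cite{ramsey}, a \emph{$K$-point} is a point whose coordinates with respect to a basis of $\Lambda$ lie in $K$.

\begin{theorem}\label{countable}
For any lattice $\Lambda\subseteq K$ the following are equivalent.
\begin{enumerate}
\item The set of critical points is countable.
\item Every critical point is a $K$-point.
\item $M_1$ is isolated.
\end{enumerate}
When they hold, $M_1$ is taken at an element of $K$, so the conjecture is true for $\Lambda$.
\end{theorem}

The second minimum behaves differently. It can fail to be isolated, as Godwin \cite{godwin} found for $\Q(\sqrt{23})$, and in the families of \cite{pinner2} this failure comes from eventually periodic expansions. Theorem \ref{countable} shows that such expansions can never cause the first minimum to fail to be isolated.

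We do not prove the conjecture in full. Theorem \ref{main} concerns periods whose entries are all large. It says nothing about the classes of the rings $\OO_K$ themselves, since their periods are symmetric and form a very thin set. We also do not treat the companion conjecture that the second minimum is taken at a $K$-point.

Theorem \ref{countable} is proved in Section \ref{sec:K}, where the arithmetic enters through Galois conjugation. In Section \ref{sec:loops} we show that the conjecture holds if the critical orbits come close to the value $M_1$ in essentially one place. Sections \ref{sec:corners} and \ref{sec:ties} show that a tie between two different places is rare, and Section \ref{sec:apps} combines these results.

\section{The dynamical system $X$}\label{sec:X}

Fix an embedding $K\subseteq\R$ and identify $V$ with $\R^2$ by $a\mapsto(\overline a,a)$. We write $(s,u)$ for these coordinates, so that $\N(s,u)=|su|$. The $K$-points are those with $s,u\in K$. The elements of $K$ itself are called \emph{$\Q$-points}.

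Let $\eps>1$ be a unit of norm $+1$ with $\eps\Lambda=\Lambda$; it need not be fundamental. The map $\phi(s,u)=(\eps^{-1}s,\eps u)$ preserves $\N$ and induces a hyperbolic automorphism of $\T$ that preserves $M$. From now on we put
\[t=M_1,\qquad X=\{P\in\T\mid M(P)=t\}.\]
The set $X$ is nonempty, compact, and invariant under $\phi$ and $-1$. This is the setting of \cite{bm} and \cite{ramsey}, and we use the following standard facts about it. By a \emph{limit set} we mean the forward or backward limit set of an orbit.

\begin{enumerate}
\item[(a)] The periodic points are the $\Q$-points. The norms of the representatives of a $\Q$-point $P$ are rationals with bounded denominator. So $M(P)$ is attained and rational, and it is positive if $P\neq0$. In particular $t>0$.
\item[(b)] A point is a $K$-point if and only if both of its limit sets are finite. Indeed, for $x,y\in K$ the point $(\overline x,y)$ lies on the stable line through $y$ and on the unstable line through $x$. Conversely, a point with finite forward (backward) limit set lies on the stable (unstable) line of a periodic point.
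\item[(c)] If $\N(w)\leq t$, then some $\phi^kw$ lies in the compact box $R=\{|s|,|u|\leq\sqrt{\eps t}\}$.
\item[(d)] A finite invariant set has a neighborhood that contains no other full orbit. Every limit set, and the closure of every homoclinic orbit, is a Hausdorff limit of periodic orbits. The second statement follows from the Anosov closing lemma (\cite{kh}, \S6.4).
\item[(e)] Suppose that a compact invariant set has a neighborhood that contains no other full orbit. If the set contains an infinite limit set, then it contains a non-periodic orbit homoclinic to a periodic one. This follows from the spectral decomposition (\cite{kh}, \S18.3).
\end{enumerate}

\section{$K$-points and isolation}\label{sec:K}

An orbit in $X$ can approach a periodic point from one side only.

\begin{lemma}\label{oneside}
Let $w=(s,u)\in V$ be a $\Q$-point with $\N(w)=t$. If $w+(0,b)$ represents a point of $X$, then $b/u\geq0$. If $w+(a,0)$ represents a point of $X$, then $a/s\geq0$.
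\end{lemma}
\begin{proof}
Let $k$ be a large multiple of the period of $w$. Then $\phi^{-k}(w+(0,b))$ is congruent modulo $\Lambda$ to $w+(0,\eps^{-k}b)$. The latter has norm $t(1+\eps^{-k}b/u)$, which must be at least $t$. For the second statement use $\phi^k$.
\end{proof}

The next lemma depends on $t$ being the \emph{largest} value of $M$.

\begin{lemma}\label{galois}
If a $K$-point $w\in V$ represents a point of $X$ and $\N(w)=t$, then $w$ is a $\Q$-point.
\end{lemma}
\begin{proof}
Write $w=(\overline x,y)$ with $x,y\in K$. The orbit of $w$ is asymptotic to that of $y$ in the future and to that of $x$ in the past. Hence $x$ and $y$ represent points of $X$. It follows that $t$ is rational and that $\N(x),\N(y)\geq t$.

Taking norms in $\overline xy=\pm t$ gives $\N(x)\N(y)=t^2$. Therefore $\N(x)=t$, and $y=\pm t/\overline x=\pm x$. If $y=-x$, then $w=(\overline x,x)+(0,-2x)$, which contradicts Lemma \ref{oneside}. So $y=x$.
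\end{proof}

\begin{proposition}\label{rigid}
Let $Y\subseteq X$ be a closed invariant set consisting of $K$-points. Suppose that the orbit of $P_k\in\T$ stays within distance $\eta_k$ of $Y$, where $\eta_k\to0$, and that $P_k$ has a representative $w_k\in R$ with $\N(w_k)\leq t$. Then $(w_k)$ has a constant subsequence, whose value has norm $t$.
\end{proposition}
\begin{proof}
We may assume that $w_k\to w=(s,u)$. Then $w$ represents a point of $Y$, so $\N(w)=t$, and $w$ is a $\Q$-point by Lemma \ref{galois}. Let $m$ be its period.

Write $w_k=w+(a_k,b_k)$, and suppose that $(a_k,b_k)\neq0$ for all large $k$. For large $k$ we have $(1+a_k/s)(1+b_k/u)\leq1$, so $a_k/s<0$ or $b_k/u<0$. Say that $b_k/u<0$ infinitely often; the other case is symmetric. For these $k$ choose a multiple $m_k\geq0$ of $m$ with $1\leq\eps^{m_k}|b_k|<\eps^m$. The point $\phi^{m_k}P_k$ is represented by
\[w+(\eps^{-m_k}a_k,\ \eps^{m_k}b_k).\]
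A subsequence of these converges to $w+(0,b)$ with $b/u<0$. The limit represents a point of $Y$, contrary to Lemma \ref{oneside}.
\end{proof}

Let $\mathcal F$ denote the family of infinite closed invariant subsets of $X$ that are Hausdorff limits of periodic orbits. By (d), it contains every infinite limit set of a point of $X$.

\begin{corollary}\label{nocycle}
No member of $\mathcal F$ consists of $K$-points.
\end{corollary}
\begin{proof}
Suppose that periodic orbits $O_k$ converge to a set $Y\subseteq X$ of $K$-points. On $O_k$ the value of $M$ is at most $t$ and is attained. By (c), some point of $O_k$ has a representative in $R$ of norm at most $t$. Proposition \ref{rigid} shows that $(O_k)$ has a constant subsequence, so $Y$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
There are only countably many $K$-points, so 2 implies 1. A $K$-point in $X$ has a periodic point in its limit set, so 2 also implies the last assertion of the theorem.

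\emph{1 implies 2.} By (b) it is enough to show that $\mathcal F$ is empty. Suppose not. The intersection of a chain in $\mathcal F$ can be approximated in the Hausdorff metric by members of the chain, and hence by periodic orbits. It is infinite by the first part of (d). By Zorn's lemma, $\mathcal F$ therefore has a minimal member $Y$.

Each limit set of a point $Q\in Y$ is either finite or equal to $Y$. In the second case $Q$ is not periodic, and every point of $Y$ is a limit of distinct points of the orbit of $Q$. Then $Y$ is perfect, which is impossible because $X$ is countable. So $Y$ consists of $K$-points, contrary to Corollary \ref{nocycle}.

\emph{2 implies 3.} Suppose that $M(P_k)<t$ and $M(P_k)\to t$. The compact invariant sets $\{M\geq t-\eta\}$ decrease to $X$ as $\eta\to0$, so the orbits of the $P_k$ approach $X$ uniformly. By (c) we may assume that $P_k$ has a representative in $R$ of norm less than $t$. This contradicts Proposition \ref{rigid} with $Y=X$.

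\emph{3 implies 2.} Suppose that $M$ takes no value in $[t-\eta,t)$. The image in $\T$ of $\{w\in R\mid \N(w)\leq t-\eta\}$ is compact and misses $X$. By (c), an orbit that avoids this image has $M\geq t-\eta$, and so lies in $X$. Thus (e) applies to $X$. If some point of $X$ were not a $K$-point, then $X$ would contain a non-periodic homoclinic orbit. Its closure would be a member of $\mathcal F$ consisting of $K$-points, contrary to Corollary \ref{nocycle}.
\end{proof}

\section{Isolation via closing loops}\label{sec:loops}

We now give a sufficient condition for the conjecture. Closing up a recurrent orbit is also the basic move in \cite{moreira}. Here we use the exact norm of the resulting periodic point, so that the hypotheses involve only two fixed scales.

\begin{proposition}\label{criterion}
There is an absolute constant $\delta_0>0$ with the following property. Suppose that $\eps^{-1/6}\leq\delta\leq\delta_0$ and that the two conditions below hold.
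\begin{enumerate}
\item[(i)] If distinct points $(s,u)$ and $(s',u')$ represent the same point of $X$ and both have norm at most $(1+\delta)t$, then $|u/u'|\notin[\eps^{-2/3},\eps^{2/3}]$.
\item[(ii)] There is $u_*>0$ such that, whenever $(s,u)$ represents a point of $X$ and has norm at most $(1+\eps^{-1/2})t$, we have $\big|\eps^k|u|/u_*-1\big|\leq\delta^3$ for some $k\in\Z$.
\end{enumerate}
Then the conjecture holds for $\Lambda$.
\end{proposition}
\begin{proof}
Rescale the two coordinates so that $t=u_*=1$. Implied constants are absolute, and $\delta_0$ is small in terms of them. We fix $P\in X$ and show that it is a $K$-point; Theorem \ref{countable} then applies.

\emph{Visits.} A \emph{visit at time $k$} is a representative $(s,u)$ of $\phi^kP$ with $|su|\leq1+\eps^{-1/2}$ and $\big||u|-1\big|\leq\delta^3$. It also satisfies $|s|=1+O(\delta^3)$. By (i) there is at most one visit at each time.

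Every point of $X$ has a representative of norm less than $1+\eps^{-1/2}$. By compactness, there is $L$ such that one can always be found with $\eps^{-L}<|u|<\eps^L$. By (ii), the visits therefore occur at times $\cdots<k_0<k_1<\cdots$ with bounded gaps. Call them $v_i=(s_i,u_i)$, and put
\[\ell_i=k_{i+1}-k_i,\quad x_i=\eps^{-\ell_i},\quad \theta_i=\sgn(u_iu_{i+1}),\quad\theta_i'=\sgn(s_is_{i+1}),\quad d_i=v_i-\phi^{-\ell_i}v_{i+1}\in\Lambda .\]
The $d_i$ are bounded, so they take finitely many values.

\emph{Closing a loop.} Fix $i$ and drop it from $\ell,x,\theta,\theta'$. Let $\vartheta=\theta$ if $\theta=\theta'$, and let $\vartheta=1$ otherwise. Consider
\[w_0=(1-\vartheta\phi^{-\ell})^{-1}d_i=\frac{1}{1-\vartheta x}\big(\vartheta(s_{i+1}-xs_i),\ u_i-xu_{i+1}\big).\]
This is a $\Q$-point, and the coset $w_0+\Lambda$ is invariant under $\vartheta\phi^{\ell}$. Put $v=v_i$ if $\vartheta=\theta'$. Otherwise $\vartheta=\theta$, and we put $v=\vartheta v_{i+1}$. In both cases $v$ represents a point of $X$, and
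\begin{equation}\label{close}
v-w_0=(O(\delta^3),O(\delta^3)),\qquad v_i-w_0=(O(1),O(x)).
\end{equation}
We claim that $\N(w_0)\leq1$.

Since $M(w_0)\leq1$ is attained, there is $w=(s,u)\in w_0+\Lambda$ with $\N(w)\leq1$. It is nonzero, for otherwise the short vector $v-w_0$ would represent a point of $X$. Being a $\Q$-point, it then has $su\neq0$. Put $\rho=|s/u|^{1/2}$. After applying a power of $\vartheta\phi^\ell$ to $w$, we may assume that $\delta^{3/2}\leq\rho\leq\delta^{3/2}/x$. We have $|s|\leq\rho$ and $|u|\leq1/\rho$, so
\begin{equation}\label{perturb}
\N(w+(a,b))\leq1+|a|/\rho+|b|\rho+|ab|.
\end{equation}
Suppose in addition that $|a|\leq\rho$, that $|b|\leq1/\rho$, and that $w'=w+(a,b)=(s',u')$ represents a point of $X$. Then $|s'|\leq2\rho$ and $|s'u'|\geq1$, so
\begin{equation}\label{position}
1/(2\rho)\leq|u'|\leq2/\rho .
\end{equation}

First let $\rho\leq\delta^{-3/2}$, and take $w'=w+v-w_0$, which is congruent to $v$. By \eqref{close} and \eqref{perturb}, its norm is at most $1+O(\delta^{3/2})\leq1+\delta$. Since $\delta^{-3/2}\leq\eps^{1/4}$, condition (i) and \eqref{position} force $w'=v$. Thus $w=w_0$, and the claim holds.

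Now let $\rho>\delta^{-3/2}$, and take $w'=w+v_i-w_0$, which is congruent to $v_i$. This time
\begin{equation}\label{middle}
\N(w')\leq1+O(1/\rho+x\rho)\leq1+\delta .
\end{equation}
By \eqref{position} we have $x\delta^{-3/2}/2\leq|u'|\leq2\delta^{3/2}$. So $w'$ differs from both $v_i$ and $\phi^{-\ell}v_{i+1}$. Applying (i) to each of these gives
\[x\eps^{2/3}/2\leq|u'|\leq2\eps^{-2/3}.\]
Hence $1/\rho$ and $x\rho$ are $O(\eps^{-2/3})$, and \eqref{middle} improves to $\N(w')\leq1+\eps^{-1/2}$. By (ii), there is then a visit at a time strictly between $k_i$ and $k_{i+1}$. This is a contradiction, and the claim is proved.

\emph{Summing over the loops.} Our choice of $\vartheta$ gives $(1-\vartheta x)^2\leq(1-\theta x)(1-\theta'x)$. The claim therefore implies
\[\frac{|u_i|-\theta x|u_{i+1}|}{1-\theta x}\cdot\frac{|s_{i+1}|-\theta'x|s_i|}{1-\theta'x}\leq1 .\]
Put $e_i=\log|s_iu_i|\geq0$ and $\Delta_i=\log|u_{i+1}/u_i|$. The logarithms of the two factors are
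\[\log|u_i|+O(x|\Delta_i|)\qquad\text{and}\qquad\log|s_{i+1}|+O(x|e_{i+1}-e_i-\Delta_i|).\]
As $x$ is small, we get $e_{i+1}-\Delta_i\leq\frac1{10}(|\Delta_i|+e_i+e_{i+1})$, that is,
\[9e_{i+1}-e_i\leq10\Delta_i+|\Delta_i|.\]
If $\Delta_i<0$, this gives $9|\Delta_i|\leq e_i$. So for every $i$ we have
\[|\Delta_i|\leq\Delta_i+e_i\qquad\text{and hence}\qquad 9e_{i+1}-2e_i\leq11\Delta_i .\]
The $e_i$ and the partial sums of the $\Delta_i$ are bounded. Summing the second inequality shows that $\sum_{i\in\Z}e_i$ is finite, and the first then shows that $\sum_{i\in\Z}|\Delta_i|$ is finite. Thus $|u_i|$ and $|s_i|$ converge as $i\to\pm\infty$.

Let $|u_i|\to U$ as $i\to+\infty$. The unstable coordinate of $d_i$ has absolute value $|u_i|-\theta_ix_i|u_{i+1}|$. For all large $i$ the triple $(d_i,\theta_i,x_i)$ recurs infinitely often in the future, so this absolute value equals $U(1-\theta_ix_i)$. Hence
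\[|u_i|-U=\theta_ix_i(|u_{i+1}|-U)\]
for all large $i$, and iterating gives $|u_i|=U$. So $\pm u_i$ is the unstable coordinate of $d_i/(1-\theta_ix_i)$, and before rescaling it lies in $K$. The same argument with $|s_{i+1}|-\theta_i'x_i|s_i|$ and $i\to-\infty$ treats the stable coordinate. Thus $P$ is a $K$-point.
\end{proof}

\section{Continued fractions and corners}\label{sec:corners}

For the rest of the paper, $A$ exceeds a sufficiently large absolute constant, and
\[c_0=10^{-4},\qquad A^{1-c_0}\leq B\leq A/2,\qquad W=A^{2c_0}.\]
We consider a period of length $n$ with entries in $[B,A]$, extended periodically to $(a_j)_{j\in\Z}$. The coordinates below are a form of the divided cells of \cite{bsd3}, and the digits and the four corner values appear in \cite{pinner1,pinner2}. We derive what we need.

Define $\alpha_j,\beta_j\in[1/A,1/(B-1)]$ by
\[\alpha_{j-1}=\frac1{a_j-\alpha_j},\qquad\beta_j=\frac1{a_j-\beta_{j-1}} .\]
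Thus $\alpha_j$ depends only on the entries with index greater than $j$, and $\beta_j$ only on the others. We have $\alpha_0=\alpha$ and $\overline\alpha=1/\beta_0$. Identify $V$ with the real solutions $y=(y_j)$ of
\[y_{j+1}=a_jy_j-y_{j-1},\]
so that $y$ has coordinates $(s,u)=(y_1-\overline\alpha y_0,\ y_1-\alpha y_0)$. The lattice $\Lambda$ consists of the integer solutions. Put
\[U_j=y_{j+1}-\alpha_jy_j,\qquad S_j=y_j-\beta_jy_{j+1}.\]
The recurrences give
\begin{equation}\label{transport}
U_j=\frac{U_{j-1}}{\alpha_{j-1}},\qquad S_j=\beta_jS_{j-1},\qquad 1-\alpha_j\beta_j=\frac{\beta_j}{\alpha_{j-1}}(1-\alpha_{j-1}\beta_{j-1}).
\end{equation}
So $|U_jS_j|/(1-\alpha_j\beta_j)$ is independent of $j$, and it equals $\N(y)/(\overline\alpha-\alpha)$. The hypotheses of Proposition \ref{criterion} are unchanged by scaling the norm. We therefore rescale $\N$, and with it $M$ and $t$, so that
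\[\N(y)=\frac{|U_jS_j|}{1-\alpha_j\beta_j}.\]
We take $\phi$ to be the shift of indices by $n$. Then $\eps=(\alpha_0\cdots\alpha_{n-1})^{-1}\geq(B-1)^n$.

Given $P\in\T$, define $z_j\in[-1,1)$ by $2y_j\equiv1+z_j\pmod 2$, where $y$ is any representative. The \emph{digits} of $P$ are the integers
\[k_j=a_jz_j-z_{j-1}-z_{j+1}\equiv a_j\pmod2 .\]
A \emph{corner at $j$} is one of the four representatives of $P$ with
\[2y_j=z_j+\sigma,\qquad 2y_{j+1}=z_{j+1}+\tau,\qquad\sigma,\tau\in\{\pm1\}.\]

\begin{lemma}\label{corners}
We have $t=1/4+O(1/B)$. If $P\in X$, then $|k_j|\leq W-1$ for all $j$, and every representative of $P$ of norm at most $0.3$ is a corner.
\end{lemma}
\begin{proof}
First suppose that $P\in\T$ has $z_j=O(1/B)$ for all $j$. Its corners then have norm $1/4+O(1/B)$. Let $y$ be any representative with $\N(y)\leq0.3$. Each $y_j$ is within $O(1/B)$ of $\frac12+\Z$. In particular $U_0\neq0$, since otherwise $y_j\to0$. Choose $j$ with $|U_j|<1\leq|U_{j+1}|$, so that $|S_{j+1}|\leq0.3$. From \eqref{transport} we get
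\[y_{j+1}=\frac{U_j}{1-\alpha_j\beta_j}+\frac{S_{j+1}}{1-\alpha_{j+1}\beta_{j+1}} .\]
Hence $|y_{j+1}|<1.4$, and so $|y_{j+1}|=1/2+O(1/B)$. This forces $|U_j|\geq0.1$, whence $|S_j|\leq3$ and $S_{j+1}=O(1/B)$. Then $|U_j|=1/2+O(1/B)$, so $|S_j|\leq0.7$ and $|y_j|=|S_j+\beta_jy_{j+1}|<1$. Thus $y$ is a corner at $j$.

Now choose $k_j\in\{0,1\}$ with $k_j\equiv a_j\pmod 2$. By the contraction principle, the equations $z_j=(k_j+z_{j-1}+z_{j+1})/a_j$ have a solution with $|z_j|\leq1/(B-2)$. It defines a point to which the previous paragraph applies, so $t\geq1/4-O(1/B)$.

On the other hand, every point has a corner at $j$ with $|2y_j|=1-|z_j|$ and $|2y_{j+1}|\leq1$. Its norm is at most $(1-|z_j|)/4+O(1/B)$. So $t=1/4+O(1/B)$, and every point of $X$ has $z_j=O(1/B)$ and $k_j=O(A/B)$. The lemma follows.
\end{proof}

The definition of the digits gives
\[z_{j+1}-\alpha_jz_j=\alpha_j\big(k_{j+1}+z_{j+2}-\alpha_{j+1}z_{j+1}\big),\qquad z_j-\beta_jz_{j+1}=\beta_j\big(k_j+z_{j-1}-\beta_{j-1}z_j\big).\]
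Iterating these, we find that a corner at $j$ has $2\tau U_j=\lambda^+$ and $2\sigma S_j=\lambda^-$, where
\begin{equation}\label{series}
\lambda^+=1+\sum_{i\geq1}p_i\,\alpha_j\cdots\alpha_{j+i-1},\qquad\lambda^-=1+\sum_{i\geq1}q_i\,\beta_j\cdots\beta_{j-i+1}.
\end{equation}
Here $p_1=\tau(k_{j+1}-\sigma)$ and $q_1=\sigma(k_j-\tau)$, while
\begin{equation}\label{digits}
p_i=\tau k_{j+i},\qquad q_i=\sigma k_{j-i+1}\qquad(i\geq2).
\end{equation}

A \emph{symbol} is a triple $g=(j,(p_i),(q_i))$, where the $p_i$ and $q_i$ are integers of absolute value at most $W$, and $p_i\equiv a_{j+i}\pmod2$ for $i\geq2$. We define $\lambda_g^\pm=1+O(W/B)$ by \eqref{series}, and we put
\[F(g)=\frac{\lambda_g^+\lambda_g^-}{4(1-\alpha_j\beta_j)} .\]
Every corner of a point of $X$ has a symbol $g$, and its norm is $F(g)$. Two symbols $g,g'$ \emph{agree to depth $m$} if $j\equiv j'\pmod n$ and $p_i=p_i'$, $q_i=q_i'$ for all $i\leq m$.

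\section{Upper bounds for ties}\label{sec:ties}

In this section the entries of the period are independent and uniformly distributed among the integers of $[B,A]$. We show that two different symbols are unlikely to have nearly the same value. Such a tie forces a certain linear recurrence to stay small, and the next lemma bounds the probability of that.

\begin{lemma}\label{escape}
Let $m\geq6$ and $A^{-m-1}\leq\nu\leq1/2$. Let $Z_0,Z_1,\gamma_1,\dots,\gamma_{30m}$ be fixed real numbers. Suppose that $\dist(\gamma_i,\Z)\leq W\nu$ for all $i$, and that $|\gamma_i|\geq\nu$ for at least $9m$ indices $i$. Choose $a_1,\dots,a_{30m}$ at random as above, and put
\[Z_{i+1}=a_iZ_i-Z_{i-1}+\gamma_i\qquad(1\leq i\leq30m).\]
Then the probability that $|Z_i|\leq1/4$ for all $0\leq i\leq30m+1$ is at most $A^{-m/7}$.
\end{lemma}
\begin{proof}
Call step $i$ \emph{marked} if $|\gamma_i|\geq\nu$, and \emph{slow} if $|Z_{i+1}|<A^{1/2}|Z_i|$. Given the earlier entries, at most $2A^{1/2}+1$ values of $a_i$ make step $i$ slow. So the conditional probability of a slow step is at most $5A^{-1/2}$. The probability of at least $m/3$ slow steps is therefore at most
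\[2^{30m}(5A^{-1/2})^{m/3}\leq A^{-m/7}.\]
It remains to show that there are this many slow steps whenever all the $|Z_i|$ are at most $1/4$.

Put $\rho_i=\max(|Z_i|,|Z_{i+1}|)+\nu$. The recurrence gives
\[|Z_{i-1}|=\dist(Z_{i-1},\Z)\leq(A+1)\max(|Z_i|,|Z_{i+1}|)+W\nu .\]
Hence $\rho_i\geq A^{-2}\rho_{i-1}$ at every step.

Consider a run of steps $f+1,\dots,h$, none of them slow, of which $l$ are marked. We claim that
\begin{equation}\label{run}
\rho_h\geq A^{l/2-5}\rho_f .
\end{equation}
We have $A^{-2}\rho_f\leq\rho_{f+1}\leq\cdots\leq\rho_h$, which proves \eqref{run} if $l\leq1$. Otherwise let $e$ be the second marked step of the run. Then $|Z_{e-1}|\leq|Z_e|\leq|Z_{e+1}|$, so $\nu\leq|\gamma_e|\leq(A+2)|Z_{e+1}|$, and hence $\rho_e\leq A^2|Z_{e+1}|$. Since $h-e\geq l-2$, we obtain
\[\rho_h\geq|Z_{h+1}|\geq A^{(l-2)/2}|Z_{e+1}|\geq A^{l/2-3}\rho_e\geq A^{l/2-5}\rho_f ,\]
as claimed.

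If there are $r$ slow steps, the remaining steps form at most $r+1$ runs, containing at least $9m-r$ marked steps in all. As $\rho_0\geq A^{-m-1}$ and $\rho_{30m}\leq1$, we conclude that
\[\frac{9m-r}2-5(r+1)-2r\leq m+1 .\]
Thus $r\geq(7m-12)/15\geq m/3$.
\end{proof}

Say that the period is \emph{$m$-tied} if it has two symbols $g,g'$ that do not agree to depth $m$ and satisfy $|F(g)/F(g')-1|\leq A^{-32m}$. Say that it is \emph{$m$-rich} if any $30m$ consecutive terms of $(a_j)$ include more than $9m$ odd ones.

\begin{proposition}\label{ties}
If $6\leq m\leq n/200$, the probability that the period is both $m$-rich and $m$-tied is at most $n^2A^{-m/12}$.
\end{proposition}
\begin{proof}
Suppose that $g,g'$ witness a tie in an $m$-rich period. After interchanging them if necessary and shifting the indices, we may assume that $j'=0$ and $j=-d$ with $0\leq d\leq n/2$. Richness implies that $p_i'\neq0$ for at least $9m$ indices $i\leq30m$.

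\emph{Truncation.} Replace $p_i,q_i,p_i',q_i'$ by $0$ for $i>40m$, and replace $a_i$ by $A$ for $i$ outside $I=[-d-40m,40m]$. The interval $I$ contains at most $n$ integers, so the entries indexed by $I$ are independent. Two negative continued fractions with entries at least $B$ that share their first $r$ entries differ by at most $(2/B)^{2r+1}$. It follows that these replacements change $F(g)$ and $F(g')$ by $O(m^2W(2/B)^{40m})$, which is less than $A^{-35m}$. So after truncation we have
\begin{equation}\label{tie}
|F(g)/F(g')-1|\leq3A^{-32m}.
\end{equation}
There are at most $n^2(2W+1)^{160m}\leq n^2A^{m/20}$ choices for the two positions and the truncated digits. Since $\frac17-\frac1{20}>\frac1{12}$, it suffices to prove the following. Fix a choice that does not agree to depth $m$ and has $p'_i\neq0$ for at least $9m$ indices $i\leq30m$, and fix the entries $a_i$ with $i\leq0$. Then \eqref{tie} has probability at most $A^{-m/7}$.

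\emph{A tie makes a recurrence stay small.} Put $\pi_i=\alpha_0\cdots\alpha_{i-1}$. Define integers $H_i$ by
\[H_{-d}=0,\qquad H_{1-d}=1,\qquad H_{i+1}=a_iH_i-H_{i-1}+p_{d+i}\quad(1-d\leq i\leq0).\]
The quantities $h_i=H_{i+1}-\alpha_iH_i$ satisfy $h_{-d}=1$ and $h_i=h_{i-1}/\alpha_{i-1}+p_{d+i}$. Thus $\alpha_{-d}\cdots\alpha_{i-1}h_i$ is a partial sum of the series for $\lambda_g^+$, and
\[\lambda_g^+=\alpha_{-d}\cdots\alpha_{-1}\Big(H_1-\alpha_0H_0+\sum_{i\geq1}p_{d+i}\pi_i\Big).\]
Combining this with \eqref{transport}, we obtain
\[\frac{F(g)}{F(g')}=\mu\,\frac{H_1-\alpha_0H_0+\sum_{i\geq1}p_{d+i}\pi_i}{1+\sum_{i\geq1}p_i'\pi_i},\qquad\text{where}\quad\mu=\beta_{1-d}\cdots\beta_0\,\frac{\lambda_g^-}{\lambda_{g'}^-} .\]
The numbers $\mu$, $H_0$ and $H_1$ depend only on the data we have fixed. The same is therefore true of
\[Z_0=-\mu H_0,\qquad Z_1=1-\mu H_1,\qquad\gamma_i=p_i'-\mu p_{d+i}.\]
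If $d=0$ then $Z_0=0$. If $d\geq1$, then \eqref{transport} gives $0<\mu\leq2\alpha_{-d}\cdots\alpha_{-1}$, and induction on $H_{i+1}=h_i+\alpha_iH_i$ gives $|H_0|\leq3/(\alpha_{-d}\cdots\alpha_{-2})$. So in both cases $Z_0=O(1/B)$.

Define $Z_i$ as in Lemma \ref{escape}, and put $\zeta_i=Z_{i+1}-\alpha_iZ_i$. Then $\zeta_i=\zeta_{i-1}/\alpha_{i-1}+\gamma_i$, so
\[\pi_i\zeta_i=\zeta_0+\sum_{1\leq l\leq i}\gamma_l\pi_l .\]
Inequality \eqref{tie} implies that $|\zeta_0+\sum_{l\geq1}\gamma_l\pi_l|\leq A^{-31m}$. Since $\pi_i\geq A^{-i}$ and $\gamma_l=O(W)$, it follows that $|\zeta_i|\leq A^{-m}+O(W/B)$ for $0\leq i\leq30m$. Hence \eqref{tie} implies that $|Z_i|\leq1/4$ for $0\leq i\leq30m+1$.

\emph{The choice of $\nu$.} If $d\geq1$, take $\nu=4/B$. Then $0<\mu\leq\nu$, so $\dist(\gamma_i,\Z)\leq W\nu$, and $|\gamma_i|\geq1/2\geq\nu$ whenever $p_i'\neq0$.

If $d=0$, take $\nu=|\mu-1|=O(W/B)$. Now $\gamma_i=(p_i'-p_i)+(1-\mu)p_i$, so $\dist(\gamma_i,\Z)\leq W\nu\leq1/4$. If $p_i'\neq0$, then either $p_i\neq p_i'$ and $|\gamma_i|\geq3/4$, or $p_i=p_i'$ and $|\gamma_i|=\nu|p_i|$. In both cases $|\gamma_i|\geq\nu$. It remains to bound $\nu$ from below. The first disagreement of two digit sequences dominates the rest of the series \eqref{series}. So at least one of the ratios $\lambda_g^-/\lambda_{g'}^-=\mu$ and $\lambda_g^+/\lambda_{g'}^+$ differs from $1$ by at least $A^{-m}/3$. Their product is $F(g)/F(g')$. Hence \eqref{tie} is impossible unless $\nu\geq A^{-m-1}$.

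In both cases Lemma \ref{escape} applies and gives the required bound.
\end{proof}

\section{Applications to the inhomogeneous minimum}\label{sec:apps}

It remains to apply Proposition \ref{ties} at the two scales required by Proposition \ref{criterion}.

\begin{proof}[Proof of Theorem \ref{main}]
By enlarging $C$, we may assume that $n$ is large. Put
\[m_2=\lfloor n/200\rfloor,\qquad m_1=\lfloor m_2/128\rfloor\geq6,\qquad\delta=A^{-m_2/4}.\]
Since $\eps\geq(B-1)^n\geq A^{0.9n}$, we have
\[\eps^{-1/2}\leq A^{-32m_2}\leq\delta^3,\qquad\delta\leq A^{-32m_1},\qquad\delta\leq\delta_0 .\]

Call the period \emph{balanced} if any $m_1$ consecutive terms of $(a_j)$ include at least $m_1/3$ odd ones. Each entry is odd with probability at least $0.45$. By Hoeffding's inequality, the period fails to be balanced with probability at most $ne^{-m_1/50}$. A balanced period is both $m_1$-rich and $m_2$-rich. By Proposition \ref{ties}, outside an event of probability at most
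\[ne^{-m_1/50}+2n^2A^{-m_1/12},\]
the period is balanced and is neither $m_1$-tied nor $m_2$-tied. This bound is at most $Ce^{-cn}$ for suitable absolute constants $C$ and $c\leq c_0$. We show that every such period satisfies the hypotheses of Proposition \ref{criterion}.

By Lemma \ref{corners}, each representative of a point of $X$ with norm at most $(1+\delta)t$ is a corner. Its unstable coordinate is $u=U_0$. If $g$ and $g'$ are the symbols of corners at $j$ and $j+kn$, then \eqref{transport} gives
\begin{equation}\label{ratio}
|u/u'|=\eps^k\,\lambda_g^+/\lambda_{g'}^+ .
\end{equation}

\emph{Condition (ii).} Take any two representatives of points of $X$ with norm at most $(1+\eps^{-1/2})t$. Both norms are at least $t$, and the period is not $m_2$-tied. So their symbols agree to depth $m_2$, and
\[|\lambda_g^+/\lambda_{g'}^+-1|=O\big(W(2/B)^{m_2}\big),\]
which is less than $\delta^3$. By \eqref{ratio}, condition (ii) holds with $u_*=|u'|$ for any one such representative.

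\emph{Condition (i).} Take two distinct representatives of the same point of $X$ with norm at most $(1+\delta)t$. The period is not $m_1$-tied, so their symbols agree to depth $m_1$. In particular they are corners at $j$ and $j+kn$ for some $k\in\Z$.

If $k\neq0$, then \eqref{ratio} gives $|u/u'|\notin[\eps^{-2/3},\eps^{2/3}]$, as required. If $k=0$, the two corners have the same digits, and opposite values of $\sigma$ or of $\tau$. By \eqref{digits}, their agreement to depth $m_1$ forces $m_1-1$ consecutive digits to vanish. The corresponding entries $a_i$ are then all even, which is impossible in a balanced period.

Both conditions hold, so the conjecture is true for this period.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allperiods}]
The bound is trivial for bounded $A$. For large $A$, put $B=\lceil A^{1-c}\rceil$. The proportion of periods with some entry less than $B$ is $O(nA^{-c})$, and Theorem \ref{main} applies to the others.
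\end{proof}

\end{document}
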